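\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{Def}{Definition}[section]
\newtheorem{Exm}{Example}[section]
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\aef}{\alpha_{\mathrm{EF}}}
\newcommand{\asum}{\alpha_{\mathrm{SUM}}}

\title{The Complexity of Envy-Free Pricing with Sharp Multi-Unit Demands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller has $m$ indivisible items. Buyer $i$ wants exactly $d_i$ of them and values item $j$ at $v_iq_j$. Chen, Deng, Goldberg and Zhang showed that revenue maximizing envy-free prices can be computed in polynomial time if the largest demand $\Delta$ is a constant, and that the problem is NP-hard in general, even with three buyers. Bil\`o, Flammini and Monaco then ruled out approximation within $m^{1-\eps}$.

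We remove the bound on the demands. The optimum can always be found in pseudo-polynomial time, and there is a fully polynomial approximation scheme if losers tolerate envy worth an $\eps$ fraction of their valuation. For bounded demands we lower the exponent of $m$ from $2\Delta$ to $\Delta/2$, and show that on numbers of polylogarithmic length the best possible exponent is that of $\Delta$-SUM, up to an additive constant. Finally, two buyers already make the problem NP-hard. With parameter $\Delta$, it is fixed-parameter tractable for two buyers and W[1]-hard for three.

\medskip\noindent
\textbf{Keywords:} Position Auction, Revenue Maximization, Envy-free, Sharp Demand, Approximation Scheme, Parameterized Complexity
\end{abstract}

\section{Introduction}

A broadcaster sells advertising time in short units, some of which reach more viewers than others. A commercial has a fixed length, so an advertiser who receives too few units gains nothing. Banner space and rich media slots are sold under the same restriction. The seller would like to post prices that earn as much as possible and leave no advertiser wishing for a different purchase.

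Chen, Deng, Goldberg and Zhang~\cite{CDGZ} modelled this as a market with $m$ items of qualities $q_j$ and $n$ buyers. Buyer $i$ has a value $v_i$ per unit of quality and a \emph{sharp} demand for exactly $d_i$ items. Let $\OPT$ be the largest revenue of an envy-free solution and let $\Delta=\max_i d_i$. Their main theorem on envy-free pricing has two parts. For constant $\Delta$, an optimal solution can be found in polynomial time, by an algorithm that enumerates sets of $2\Delta$ items. For arbitrary demands, the problem is NP-hard with three buyers. Bil\`o, Flammini and Monaco~\cite{BFM} showed further that no polynomial time algorithm approximates $\OPT$ within $m^{1-\eps}$ unless $\mathrm{P}=\mathrm{NP}$.

Both reductions use exponentially large numbers. To our knowledge, it was not known whether the problem is strongly NP-hard. We show that it is not, unless $\mathrm{P}=\mathrm{NP}$, and that the inapproximability disappears under an arbitrarily small tolerance. Call a solution \emph{$\eps$-envy-free} if every winner is envy-free and every loser $i$ would be envy-free with value $(1-\eps)v_i$. We write $|I|$ for the length of the input.

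\medskip\noindent\textbf{Theorem 1.} \textit{For arbitrary demands, an $\eps$-envy-free solution with revenue at least $(1-\eps)\OPT$ can be computed in time polynomial in $|I|$ and $1/\eps$. For integer data, an optimal envy-free solution can be computed in time polynomial in $n$, $m$, $v_{\max}$ and $q_{\max}$.}

\medskip
Unless $\mathrm{P}=\mathrm{NP}$, none of the allowances in this theorem can be dropped. The tolerance for losers is necessary by~\cite{BFM}. We prove that the loss in revenue is necessary too, and that the exact problem stays NP-hard if only the values, or only the qualities, are polynomially bounded.

We next ask how the running time must depend on $\Delta$. In $k$-SUM one is given $N$ integers and asks whether $k$ of them add up to a given target. Let $\asum(k)$ be the infimum of all $\alpha$ such that $k$-SUM on numbers of polylogarithmic length can be solved in time $O(N^\alpha)$. Define $\aef(\Delta)$ in the same way for optimal envy-free pricing with $n,m\le N$ and demands at most $\Delta$.

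\medskip\noindent\textbf{Theorem 2.} \textit{An optimal envy-free solution can be computed in time $2^{O(\Delta\log\Delta)}m^{\Delta/2}|I|^{O(1)}$. Moreover, $|\aef(\Delta)-\asum(\Delta)|$ is bounded by an absolute constant. With parameter $\Delta$, the problem is W[1]-hard even for three buyers.}

\medskip
The hard instances need a buyer who loses to one of lower value and smaller demand. Call a market \emph{regular} if $v_{i'}<v_i<v_{\max}$ implies $d_i\le d_{i'}$. Every market with two buyers is regular. So is every market with a common demand, or in which higher values come with smaller demands.

\medskip\noindent\textbf{Theorem 3.} \textit{In regular markets, an optimal envy-free solution can be computed in time $2^{O(\Delta\log\Delta)}|I|^{O(1)}$, and the scheme of Theorem~1 returns an exactly envy-free solution. The problem is NP-hard even for two buyers with the same demand. For such markets, running time $2^{o(\Delta\log\Delta)}|I|^{O(1)}$ would solve Subset Sum on $r$ numbers in time $2^{o(r)}$ times a polynomial.}

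\medskip
Table~\ref{tab} compares these results with earlier ones.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|}\hline
 & Previous work & This paper\\\hline
Any demands, exact & NP-hard~\cite{CDGZ} & pseudo-polynomial time\\\hline
Any demands, approximate & no ratio $m^{1-\eps}$~\cite{BFM} & ratio $1-\eps$, with $\eps$-envy\\\hline
Constant $\Delta$ & $m^{2\Delta}|I|^{O(1)}$~\cite{CDGZ} & $m^{\Delta/2}|I|^{O(1)}$; equivalent to $\Delta$-SUM\\\hline
Regular markets & as for general markets & $2^{O(\Delta\log\Delta)}|I|^{O(1)}$; FPTAS\\\hline
Buyers needed for NP-hardness & three~\cite{CDGZ} & two\\\hline
\end{tabular}
\caption{Revenue maximizing envy-free pricing with sharp demands.}\label{tab}
\end{table}

\paragraph{Our Techniques.}
The main obstacle is over-pricing: the lowest winner may pay more than his valuation for one item and less for another. In~\cite{CDGZ} these prices come from linear programs with a constraint for each bundle that a loser might envy. We solve for them in closed form. The optimal prices are a convex function of quality, and each loser then contributes one inequality, on the lowest-quality items sold. This makes dynamic programming possible for all demands, and it reduces bounded demands to a problem of $\Delta$-SUM type. For regular markets we show that the items skipped inside an optimal lowest bundle grow geometrically above its worst item, which leaves few bundles to try.

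\subsection{Related Work}

Algorithmic envy-free pricing goes back to Guruswami et al.~\cite{GHKKKM}, and the valuations $v_iq_j$ to position auctions~\cite{EOS,Va}. Besides their hardness result, Bil\`o et al.~\cite{BFM} give an $m$-approximation, and a tight $2$-approximation for a class of ``proper'' instances. Deng et al.~\cite{DGSTZ} study buyers who need consecutive slots. Br\^anzei et al.~\cite{BFMZ} give an FPTAS for a different model, with identical items and budgets.

From~\cite{CDGZ} we take the monotonicity of allocations, the uniform price increase in Lemma~\ref{lem:opt}, the idea of a short list of winner sets, and the dynamic program for the upper items. Above the lowest winners, our prices follow the usual recursion of position auctions, as in~\cite{HY,CDGZ,BFM}. We also use three standard tools: trimming of state spaces~\cite{IK,Wo}, meeting in the middle~\cite{HS}, and the replacement of an inequality by a few equations~\cite{VW,NLZ}.

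Recent preprints refute the 3SUM hypothesis~\cite{AV}, the $k$-SUM hypothesis for odd $k$~\cite{CIMY}, and the Exponential Time Hypothesis~\cite{ETH}. We assume none of these hypotheses. Our lower bounds are reductions, and Theorem~2 holds whatever $\asum$ turns out to be.

\section{Preliminaries}

\subsection{Settings and Definitions}

We number the items so that $q_1\le\dots\le q_m$, which reverses the order of~\cite{CDGZ}. Values and qualities are positive integers; rational data can be scaled. Buyers with $d_i>m$ are discarded. A \emph{solution} consists of non-negative item prices and disjoint bundles, where buyer $i$ receives $d_i$ items (a \emph{winner}) or none (a \emph{loser}). Unsold items are priced at $\infty$. The utility of $i$ for a set of items is $v_i$ times its total quality, minus its total price. Buyer $i$ is \emph{envy-free} if his utility is non-negative and no set of $d_i$ items gives him more. The \emph{revenue} is the total price of the sold items.

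Envy-free solutions have two simple properties~\cite{CDGZ}.
\begin{itemize}
\item[(F1)] A winner likes each of his items at least as much as any item outside his bundle. Otherwise he would exchange the two.
\item[(F2)] If one winner has a larger value than another, then each of his items has at least the quality of each of the other's. This follows by adding two instances of (F1).
\end{itemize}

\begin{Def}[Configuration]
A configuration consists of a non-empty set $W$ of winners and $L=\sum_{i\in W}d_i$ sold items $h_1<\dots<h_L$. List the winners' values as $w_1\le\dots\le w_L$, with $v_i$ repeated $d_i$ times. Item $h_j$ goes to a winner of value $w_j$.
\end{Def}

By (F2), every envy-free solution that sells something has this form, after renaming items of equal quality. We write $x_j=q_{h_j}$, we write $p_j$ for the price of $h_j$, and we put
\[Q_k=x_1+\dots+x_k,\qquad P_k=p_1+\dots+p_k .\]
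Let $v=w_1$, and let $d$ be the number of positions $j$ with $w_j=v$. The items $h_1,\dots,h_d$ form the \emph{base}. If $d<L$, let $w=w_{d+1}$. A loser with value larger than $v$ is called \emph{skipped}.

\subsection{Canonical Prices}

If $d=L$, the canonical prices of a configuration are $p_j=vx_j$. Suppose $d<L$. For $0\le k<d$, let $c_k$ be the largest value of a buyer $i$ with $v_i\le v$ and $d_i\le k$, or $0$ if there is none. Define
\begin{equation}\label{eq:z}
b_k=\frac{w-c_k}{w-v},\qquad T_k=\frac{Q_d-b_kQ_k}{d-k},\qquad z=\max_{0\le k<d}T_k,\qquad U=(w-v)z .
\end{equation}
Then $b_0\ge b_1\ge\dots\ge1$ and $Q_d/d=T_0\le z\le x_d$. Rearranging shows that $U$ is the smallest number such that
\begin{equation}\label{eq:U}
c_kQ_k+\sum_{k<j\le d}(wx_j-U)\le vQ_d\qquad\text{for all }0\le k<d .
\end{equation}
Put $S_k=\sum_{k<j\le d}(wx_j-U)$ and $\lambda=\min_{1\le k\le d}(vQ_d-S_k)/Q_k$. By \eqref{eq:U} and $S_d=0$, we have $0\le\lambda\le v$. The \emph{canonical prices} are
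\[
p_j=\max\{\lambda x_j,\;wx_j-U\}\quad(j\le d),\qquad p_j=p_{j-1}+w_j(x_j-x_{j-1})\quad(j>d).
\]
Since $z\le x_d$, we have $p_d=wx_d-U\ge vx_d$. Hence $p_j\ge vx_j$ for all $j\ge d$.

\begin{Exm}
Take qualities $1,2,3$, a winner with value $10$ and demand $2$, and a winner with value $20$ and demand $1$. Then $z=3/2$ and the prices are $(5,25,45)$, as in the over-pricing example of~\cite{CDGZ}. Adding a loser with value $8$ and demand $1$ gives $c_1=8$, $z=9/5$ and prices $(8,22,42)$.
\end{Exm}

\subsection{Properties}

\begin{Lem}\label{lem:can}
The canonical prices have the following properties.
\begin{itemize}
\item[(a)] $P_d=vQ_d$, and $P_k\ge c_kQ_k$ for $k<d$.
\item[(b)] For $a\ge0$ and $k\le L$, a buyer of value $a$ has positive utility for some set of $k$ items if and only if $P_k<aQ_k$.
\item[(c)] Every buyer who is not skipped is envy-free.
\end{itemize}
\end{Lem}

\begin{proof}
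All claims are clear if $d=L$, so let $d<L$.

(a) Let $r$ attain the minimum that defines $\lambda$. As $(w-\lambda)x_j-U$ is non-decreasing in $j$, we have $P_d=\max_{0\le k\le d}(\lambda Q_k+S_k)$. By \eqref{eq:U} and the choice of $\lambda$, this maximum equals $vQ_d$ and is attained at $k=r$. So $p_j=\lambda x_j$ for $j\le r$, and $p_j=wx_j-U$ for $r<j\le d$. For $k>r$, \eqref{eq:U} gives $P_k=vQ_d-S_k\ge c_kQ_k$. For $k\le r$ we have $P_k=\lambda Q_k\ge c_kQ_k$, because either $r=d$ and $\lambda=v$, or $\lambda\ge c_r$ by \eqref{eq:U}.

(b) Let $\pi(y)$ be the maximum of $\lambda y$ and of the lines $p_j+w_j(y-x_j)$, $j>d$. Line $d+1$ is $wy-U$. Lines $j$ and $j+1$ meet at $x_j$, and the slopes are non-decreasing. Thus $\pi$ is convex, $\pi(0)=0$, and $\pi(x_j)=p_j$ for all $j$. It follows that $u(y)/y$ is non-increasing for $y>0$, where $u(y)=ay-\pi(y)$.

Suppose $P_k\ge aQ_k$. Then $u(x_k)\le0$, since otherwise all of the first $k$ items would have positive utility. For $y\le x_k$ we get $u(y)\ge(y/x_k)u(x_k)\ge u(x_k)$, and for $y\ge x_k$ both inequalities are reversed. So the first $k$ items form a best set of size $k$, and their utility is not positive. The converse is immediate.

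(c) For $j>d$, line $j$ supports $\pi$ at $x_j$. So $x_j$ maximizes $w_jy-\pi(y)$ over $y\ge0$, and the maximum is non-negative. Hence winners of value above $v$ are envy-free. Next, $P_k\ge vQ_k$ for $k\ge d$. With (a) and (b), this shows that no buyer $i$ of value at most $v$ has positive utility for any set of $d_i$ items. The utilities of the winners of value $v$ sum to $vQ_d-P_d=0$, so all of them are zero.
\end{proof}

Call $W$ \emph{admissible} if every skipped buyer $\ell$ satisfies $d_\ell>|\{j:w_j\le v_\ell\}|$. In particular, $d_\ell>d$.

\begin{Lem}\label{lem:opt}
If a configuration has envy-free prices $p'$, then its canonical prices are envy-free and earn at least as much. Moreover, its winner set is admissible.
\end{Lem}

\begin{proof}
Raise all prices $p'_j$ by the same amount until some winner $i$ has utility zero. This preserves envy-freeness. Some item of $i$ now gives him non-positive utility. By (F1), so does every item outside his bundle, and these items have non-positive utility at value $v\le v_i$ too. Hence all winners of value $v$ have utility zero, and $P'_d=vQ_d$. Every buyer of value at most $v$ is thus envy-free with utility zero. Averaging over subsets of the first $k$ items gives $P'_k\ge c_kQ_k$ for $k<d$.

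A skipped buyer $\ell$ has $d_\ell>d$. Otherwise the best $d_\ell$ base items for value $v$ would have non-negative utility at value $v$, and positive utility for $\ell$. This completes the case $d=L$.

Let $d<L$ and $U'=\max_{j\le d}(wx_j-p'_j)$. Then
\[vQ_d=P'_d\ge c_kQ_k+\sum_{k<j\le d}(wx_j-U')\qquad(0\le k<d),\]
so $U'\ge U$ by \eqref{eq:U}. We show by induction that $p'_j\le p_j$ for $j>d$. If $w_j=w$, then (F1) gives $p'_j\le wx_j-U'\le p_j$. Otherwise let $i>d$ be the last position with $w_i<w_j$. Then
\[p'_j\le p'_i+w_j(x_j-x_i)\le p_i+w_j(x_j-x_i)=p_j.\]
So $P_k\ge P'_k$ for all $k\ge d$. In particular the revenue does not fall, and by Lemma~\ref{lem:can} the canonical prices are envy-free.

Finally, $p_j\le w_jx_j$ for $j>d$. So $P_k<v_\ell Q_k$ whenever $\ell$ is skipped, $k\ge d$ and $w_k\le v_\ell$. Such a $k$ cannot be $d_\ell$, which proves admissibility.
\end{proof}

From now on all prices are canonical. The problem has become the following, over configurations with $W$ admissible:
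\begin{equation}\label{eq:prog}
\max\ P_L\qquad\text{s.t.}\qquad P_{d_\ell}\ge v_\ell Q_{d_\ell}\quad\text{for every skipped $\ell$ with }d_\ell\le L .
\end{equation}

\begin{Lem}\label{lem:list}
One can list in polynomial time at most $nm$ admissible sets such that every admissible set gives the same program \eqref{eq:prog} as a listed one.
\end{Lem}

\begin{proof}
Fix $v$ and $L$. Scan the buyers of value above $v$ in non-increasing order of value, with a budget that starts at $L$ and from which each winner's demand is subtracted. In an admissible set, a buyer wins if and only if his demand is at most the current budget. Indeed, a winner must fit, and for a loser $\ell$ the budget is at most $|\{j:w_j\le v_\ell\}|<d_\ell$. This determines $d$, the sequence $(w_j)$ and the skipped buyers, and hence the program. A subset-sum table finds buyers of value $v$ with total demand $d\le m$, if they exist. We list the resulting set if $d\ge1$ and the set is admissible.
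\end{proof}

Our algorithms treat each listed $W$ separately and return the best result. If $d=L$, it is optimal to sell the top $L$ items, so we assume $d<L$ in the algorithms.

In a regular market, a skipped buyer demands more than a lowest winner does, so his value is $v_{\max}$. Admissibility then gives $d_\ell>L$. Thus \emph{in regular markets, \eqref{eq:prog} has no constraints}.

\section{Computation for Arbitrary Demands}

This section proves Theorem~1, in the following form.

\begin{Thm}\label{thm:fptas}
For $0<\eps<1$, {\sc Approx-EF} finds an $\eps$-envy-free solution with revenue at least $(1-\eps)\OPT$ in time polynomial in $|I|$ and $1/\eps$. The solution is envy-free if the market is regular. It is envy-free and optimal if $\eps=1/(2m^3v_{\max}q_{\max})$.
\end{Thm}

The upper prices are built from $p_d$ by adding non-negative terms, so it suffices to approximate $p_d$ well. The formula $p_d=wx_d-U$ is unsuitable, because its terms may nearly cancel. With $\varphi(y)=vy+w(x_d-y)$, we rewrite it as
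\begin{equation}\label{eq:pd}
p_d=\min_{0\le k<d}\ \frac{1}{d-k}\Big[(v-c_k)Q_k+\sum_{k<i\le d}\varphi(x_i)\Big].
\end{equation}
Given $x_d$ and a guess $\tau$ for $p_d$, assign to each prefix $h_1<\dots<h_j$ the number
\[M_j=\min_{0\le k<j}\Big[(v-c_k)Q_k+\sum_{k<i\le j}(\varphi(x_i)-\tau)\Big].\]
Then $p_d\ge\tau$ if and only if $M_d\ge0$. With $M_0=\infty$, we have
\begin{equation}\label{eq:M}
M_{j+1}=\min\{M_j,\,(v-c_j)Q_j\}+\varphi(x_{j+1})-\tau .
\end{equation}
Let $\delta=\eps/(8m^2)$. The \emph{class} of a number $y\ge1$ is $\lfloor\log_{1+\delta}y\rfloor$.

\begin{center}
\fbox{\parbox{0.93\textwidth}{\small
{\sc Approx-EF}$(W,\eps)$

\smallskip
{\sc Stage 1.} For each choice of $h_d$ and each power $\tau$ of $1+\delta$ in $[1,v_{\max}q_{\max}]$, start from the empty prefix. For $j=1,\dots,d$:
\begin{itemize}
\item Extend each stored prefix of length $j-1$ in every way compatible with $h_d$.
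\item For each $h_j$ and each class of $Q_j$, store one prefix with the largest $M_j$.
\end{itemize}
{\sc Stage 2.} Collect all stored bases and compute their canonical prices. For $j=d+1,\dots,L$:
\begin{itemize}
\item Extend each stored prefix of length $j-1$ in every way.
\item Discard it if $P_j<(1-\eps)v_\ell Q_j$ for a skipped buyer $\ell$ with $d_\ell=j$.
\item For each $h_j$ and each triple of classes of $Q_j,p_j,P_j$, store one prefix.
\end{itemize}
Return a stored configuration with the largest $P_L$, if there is one.
}}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm:fptas}]
All classified numbers lie in $[1,mv_{\max}q_{\max}]$, so the running time is as claimed. By Lemma~\ref{lem:can}, applied with $a=(1-\eps)v_\ell$ for the skipped buyers, the output is $\eps$-envy-free. In a regular market every skipped buyer has $d_\ell>L$, so the output is envy-free.

Mark by stars the quantities of an optimal configuration with a listed winner set. Consider the run of Stage~1 with $h_d=h_d^*$ and $p_d^*/(1+\delta)<\tau\le p_d^*$. Let $\eta=d^2\delta p_d^*$. We claim that for each $j\le d$, some stored prefix satisfies
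\[h_j=h_j^*,\qquad (1+\delta)^{-j}\le Q_j/Q_j^*\le(1+\delta)^j,\qquad M_j\ge M_j^*-\eta .\]
Given such a prefix with $j<d$, extend it by $h^*_{j+1}$. Since $vQ_j^*\le dvx_d^*\le dp_d^*$, we have
\[(v-c_j)Q_j\ge(v-c_j)Q_j^*-j\delta vQ_j^*\ge(v-c_j)Q_j^*-\eta .\]
So \eqref{eq:M} gives $M_{j+1}\ge M_{j+1}^*-\eta$. The prefix stored in place of this one has no smaller $M_{j+1}$, and its $Q_{j+1}$ differs by a factor of at most $1+\delta$. This proves the claim. As $M_d^*\ge0$, \eqref{eq:pd} yields a stored base with
\[p_d\ge\tau-\eta\ge(1-2d^2\delta)p_d^*\ge(1+\delta)^{-3d^2}p_d^*,\]
where the last step uses $d^2\delta\le1/8$.

Call a prefix of length $j\ge d$ \emph{$r$-close} if $h_j=h_j^*$ and
\[Q_j\le(1+\delta)^rQ_j^*,\qquad p_j\ge(1+\delta)^{-r}p_j^*,\qquad P_j\ge(1+\delta)^{-r}P_j^* .\]
Our base is $3d^2$-close, because $P_d=vQ_d$. Extending by $h_{j+1}^*$ preserves $r$-closeness, since the recursions add only non-negative terms. Passing to the stored representative increases $r$ by at most one. Hence $r\le4m^2$ throughout. Such a prefix is never discarded, because
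\[P_j/Q_j\ge(1+\delta)^{-8m^2}P_j^*/Q_j^*\ge(1-\eps)P_j^*/Q_j^* .\]
At the end we obtain $P_L\ge(1-\eps)\OPT$.

For the last statement, note that by \eqref{eq:z} each $P_j$ with $j\ge d$ is a fraction with denominator at most $m$. A violated constraint of \eqref{eq:prog} is therefore violated by at least $1/m>\eps v_\ell Q_{d_\ell}$, and the prefix is discarded. Also, two different revenues differ by at least $1/m^2>\eps\OPT$. So the output is envy-free and optimal.
\end{proof}

\section{Computation for Bounded Demands}

For $d\le t\le L$, the price recursion gives
\[P_L=P_t+(L-t)p_t+\sum_{j>t}(L-j+1)w_j(x_j-x_{j-1}).\]
Let $D(t,h)$ be the maximum of the last sum over all completions with $h_t=h$. This table is computed in polynomial time from $D(L,h)=0$ and
\[D(t,h)=\max_{h'>h}\big\{(L-t)w_{t+1}(q_{h'}-q_h)+D(t+1,h')\big\}.\]
We can also separate the contribution of the base:
\begin{equation}\label{eq:f}
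P_L=v\,(Q_d-\rho z)+\Phi,\qquad \rho=\frac{(L-d)(w-v)}{v},\qquad \Phi=\sum_{j>d}(p_j+U).
\end{equation}
As $p_{d+1}+U=wx_{d+1}$, the term $\Phi$ does not depend on the base.

The case $d>\Delta$ is easy. No buyer is skipped, and $c_{d-1}=v$, so $z=x_d$. By \eqref{eq:f}, the best base with a given $h_d$ consists of consecutive items. We try every $h_d$ and complete with $D$. For the rest of this section, let $d\le\Delta$.

\subsection{General Markets}

\begin{Thm}\label{thm:mitm}
An optimal envy-free solution can be found in time $2^{O(\Delta\log\Delta)}m^{\Delta/2}|I|^{O(1)}$. Also, $\aef(\Delta)\le\asum(\Delta)+O(1)$.
\end{Thm}

\begin{proof}
Let $t=\min\{\Delta,L\}$, and guess $k$ with $z=T_k$. Then $p_j$ and $P_j$, for $d\le j\le t$, are linear forms in $x_1,\dots,x_t$. We must choose $h_1,\dots,h_t\le m-L+t$ to maximize $P_t+(L-t)p_t+D(t,h_t)$. The conditions are $h_j<h_{j+1}$, the inequalities $T_k\ge T_{k'}$, and the strongest constraint of \eqref{eq:prog} for each demand. These are at most $3\Delta$ inequalities. Each of them, like the objective, involves only a sum $\sum_{j\le t}g_j(h_j)$ of functions of single indices.

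Split $(h_1,\dots,h_t)$ into two halves, each with at most $A=m^{\lceil t/2\rceil}$ possibilities. Move the terms of the two halves to opposite sides of each inequality. We now seek a pair of vectors, one from each of two lists, such that the first dominates the second and their total weight is maximum. Replace the entries in each coordinate by their ranks. One rank is at least another exactly when they are equal, or the first has a $1$ at the highest bit where they differ. Guess this bit, or equality, for every coordinate. Dominance then becomes equality of keys, and the best pair is found by sorting. The number of guesses is $(O(\log A))^{3\Delta}$. This is at most $2^{O(\Delta\log\Delta)}\cdot O(m)$, as one sees by separating the cases $\log m\le\Delta^2$ and $\log m>\Delta^2$. The first claim follows.

For the second claim, clear denominators and use binary search on the objective, which adds one inequality. After shifting, each inequality reads $\sum_jg_j(h_j)\le C$ with non-negative integers of at most $\beta$ bits, where $\beta$ is polylogarithmic. Let
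\[\sigma_i=\lfloor C/2^i\rfloor-\sum_{j\le t}\lfloor g_j(h_j)/2^i\rfloor .\]
Then $\sigma_\beta=0$ and $\sigma_i\le2\sigma_{i+1}+1$, and $\sigma_i\ge t$ implies the inequality. By considering the largest $i$ with $\sigma_i\ge t$, we see that the inequality holds if and only if $0\le\sigma_0<t$, or $t\le\sigma_i<2t$ for some $i$. It is thus a disjunction of $O(t\beta)$ equations.

Choose one equation for each inequality, in $(\Delta\beta)^{O(\Delta)}$ ways. Write the chosen equations as the digits of one equation in a large base. Add dummy positions if $t<\Delta$, and $\Delta$ further digits that force one number per position. The result is a $\Delta$-SUM instance on at most $\Delta m$ numbers of polylogarithmic length. A solution is recovered by fixing one position at a time. For fixed $\Delta$ the number of choices is polylogarithmic, and the remaining overhead is a polynomial whose degree does not depend on $\Delta$.
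\end{proof}

\subsection{Regular Markets}

\begin{Thm}\label{thm:fpt}
In a regular market, an optimal envy-free solution can be found in time $2^{O(\Delta\log\Delta)}|I|^{O(1)}$.
\end{Thm}

Since \eqref{eq:prog} has no constraints, $D$ completes any base optimally. It suffices to list $2^{O(d\log d)}m$ bases, one of which belongs to an optimal solution. This is trivial for $d=1$, so let $d\ge2$. For a base with qualities $x=(x_1,\dots,x_d)$, put
\[f_k(x)=Q_d-\rho T_k,\qquad f(x)=\min_kf_k(x)=Q_d-\rho z .\]
An index $k$ is \emph{active} if $T_k=z$.

Fix an optimal configuration with the smallest $L$. Its base has $f>0$. Otherwise, withdraw the base and raise the other prices by $U$. The new prices lie between $wx_j$ and $w_jx_j$, so the solution stays envy-free. By \eqref{eq:f} it earns at least as much with fewer items, a contradiction. As $z\ge Q_d/d$, it follows that $\rho<d$.

Among the bases below $h_{d+1}$ that maximize $f$, fix one with the largest $h_1+\dots+h_d$. Let $x$ be its vector of qualities, let $\theta=x_1$, and let $e(h)=q_h-\theta$. For $1\le i<d$, an \emph{$i$-lift} replaces $h_1,\dots,h_i$ by $i$ items strictly between $h_i$ and $h_{i+1}$. By our choice of base, every lift decreases $f$ strictly.

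The function $f_0$ is increasing in every coordinate, and $f_k$ has coefficients at least $1$ on $x_1,\dots,x_k$. So an $i$-lift cannot decrease $f_0$, or $f_k$ with $k\ge i$. Consequently, \emph{every active index of an $i$-lift satisfies $0<k<i$}.

\begin{Lem}\label{lem:lift}
Let the new items of an $i$-lift have smallest quality $g$ and largest quality $g'$. Let $Q'$ be the total quality of the lifted base, and let $k$ be active for it. Then
\[\text{\rm(a)}\quad b_kg\le Q'/d\le b_kg',\qquad\qquad\text{\rm(b)}\quad g'-\theta>(1+d^{-3})(g-\theta).\]
\end{Lem}

\begin{proof}
Use primes for the lifted base $x'$.

(a) The inequality $T'_k\ge T'_0$ rearranges to $Q'/d\ge b_kQ'_k/k$, which is at least $b_kg$. From $T'_k\ge T'_i$ and $b_i\le b_k$ we get
\[(i-k)T'_k\le(d-k)T'_k-(d-i)T'_i\le b_k(Q'_i-Q'_k)\le(i-k)b_kg' .\]
So $Q'/d=T'_0\le T'_k\le b_kg'$.

(b) Let $x''$ be $x'$ with its first $i$ entries lowered to $g$, and let $Q''$ be its sum. Then $T'_k\le T''_k+(g'-g)$, so $f_k(x')\ge f_k(x'')-d(g'-g)$. The function
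\[\psi(s)=\frac{Q''-b_isg}{d-s}\]
is affine in $1/(d-s)$. It satisfies $\psi(0)=T''_0$, $\psi(i)=T''_i$ and $\psi(k)\ge T''_k$. Therefore
\[f_k(x'')\ge\kappa f_i(x'')+(1-\kappa)f_0(x''),\qquad\text{where }\kappa=\frac{k(d-i)}{i(d-k)}\in[d^{-2},1].\]
The vector $x''$ arises from $x$ by raising the first $i$ entries, the first of them by $g-\theta$. So $f_i(x'')\ge f(x)+g-\theta$ and $f_0(x'')\ge f(x)$. Altogether,
\[f(x)>f_k(x')\ge f(x)+d^{-2}(g-\theta)-d(g'-g),\]
which is (b).
\end{proof}

Any $d^2$ consecutive indices between $h_1$ and $h_d$ contain $d+1$ disjoint blocks of length $d-1$. One of these blocks avoids the base, and so contains the new items of a lift. Put $K=d^5$. Applying Lemma~\ref{lem:lift}(b) $d^3$ times gives
\begin{equation}\label{eq:grow}
e(h+K)>2e(h)\qquad\text{whenever }h_1\le h\text{ and }h+K\le h_d .
\end{equation}
A base may still contain long gaps. The next lemma shows that a long gap nearly determines the total quality above it.

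\begin{Lem}\label{lem:gap}
If $h_{i+1}-h_i>4dK$, then for some $k$,
\[\Big|\sum_{i<j\le d}e(h_j)-(b_k-1)d\theta\Big|\le\tfrac12e(h_{i+1}).\]
\end{Lem}

\begin{proof}
For $s=1,\dots,d$, consider the $i$-lift with items $h_i+2sK+1,\dots,h_i+2sK+i$. Two of these lifts share an active index $k$. Let $Q^1$ and $Q^2$ be the total qualities of the lower and the higher one. Let $e_1$ and $e_2$ be the values of $e$ at their highest new items. By \eqref{eq:grow}, every new item of the higher lift has $e\ge2e_1$. Lemma~\ref{lem:lift}(a) now gives
\[db_k\theta\le Q^1\le db_k(\theta+e_1),\qquad Q^2\ge db_k(\theta+2e_1).\]
Hence $db_ke_1\le Q^2-Q^1\le de_2$, and so $0\le Q^1-db_k\theta\le de_2$. Also $0\le Q^1-d\theta-\sum_{i<j\le d}e(h_j)\le de_2$. The quantity in the lemma is therefore at most $de_2$. All the new items are at least $dK$ places below $h_{i+1}$, so \eqref{eq:grow} gives $de_2\le d2^{-d}e(h_{i+1})\le e(h_{i+1})/2$.
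\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
Guess $h_1$, and the first $i$ with $h_{i+1}-h_i>4dK$, taking $i=d$ if there is none. Each of $h_2,\dots,h_i$ has at most $4dK$ possibilities given its predecessor.

If $i<d$, guess the index $k$ of Lemma~\ref{lem:gap} and determine $h_d,h_{d-1},\dots,h_{i+1}$ in this order. When we reach $h_j$, we know
\[R_j=(b_k-1)d\theta-\sum_{j<j'\le d}e(h_{j'}).\]
By Lemma~\ref{lem:gap}, $e(h_j)/2\le R_j\le d\,e(h_j)$. By \eqref{eq:grow}, $e(h_j)>0$. Let $h$ be the first index with $e(h)\ge R_j/d$. Then $h_1<h\le h_j$ and $e(h_j)\le2d\,e(h)$, so \eqref{eq:grow} forces $h_j<h+4dK$. Again there are at most $4dK$ possibilities.

In total we list at most $md^2(4d^6)^d$ bases, and one of them is the base fixed above.
\end{proof}

\section{Proof of Hardness}

The following theorem completes the proofs of Theorems~2 and~3 and justifies the remarks after Theorem~1. Hardness for polynomially bounded qualities is proved in Appendix~\ref{app}.

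\begin{Thm}\label{thm:hard}
\begin{itemize}
\item[(a)] Subset Sum on $r$ numbers reduces in polynomial time to markets with two buyers, both of demand $\Delta$ and of value at most $4\Delta$, where $\Delta\log\Delta=O(r)$. On these markets it is NP-hard even to find an $\eps$-envy-free solution with revenue at least $\OPT$.
\item[(b)] For $k\ge20$, $k$-SUM on $N$ numbers reduces to markets with three buyers, $N+k+2$ items and $\Delta=k+2$. The length of the numbers grows by a constant factor plus $O(\log k)$.
\end{itemize}
\end{Thm}

Since $k$-SUM is W[1]-hard~\cite{DF}, part (b) gives W[1]-hardness. It also gives $\aef(\Delta)\ge\asum(\Delta-2)\ge\asum(\Delta)-2$ for $\Delta\ge22$, where the last step guesses two of the numbers. For smaller $\Delta$, both exponents are bounded by a constant.

\subsection{Two Buyers}

This reduction uses the requirement that prices be non-negative. Let $k$ be minimal with $k\lfloor\log_2k\rfloor\ge r$. Split the $r$ numbers into $k$ groups of size at most $\log_2k$, and list the subset sums of each group. We obtain $k$ lists, each of at most $k$ integers in some range $[0,S]$ with $S\ge1$. The question is whether one number from each list can be chosen so that the sum is a given $t\in[0,kS]$.

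Let $d=2k$. The buyers have demand $d$ and values $w=4d-1$ and $v=2d$. When both win, all $b_i$ equal $b=w/(w-v)\le3$, and $\rho=d-\frac12$. Put
\[\Gamma=15dS,\qquad \theta=\frac{t+\sum_{i=1}^k\Gamma^i}{(b-1)d}.\]
There are $d$ \emph{plain} items of quality $\theta$, one item of quality $\theta+\Gamma^i+s$ for each entry $s$ of list $i$, and $d$ items of a quality $H$ larger than all of these. We claim that $\OPT\ge wdH+vb\theta/2$ if and only if the answer is yes.

A single winner pays at most $wdH$. So a solution that reaches the threshold has no loser, and is envy-free as soon as it is $\eps$-envy-free. With two winners, the base contains no item of quality $H$. In \eqref{eq:f} we have $\Phi\le wdH$, with equality when the higher buyer takes those items. It remains to decide whether some base has $f=Q_d-\rho z\ge b\theta/2$.

Let $y=z/b$ and $E=\sum_{j\le d}\max\{y-x_j,0\}$. The definition of $z$ says that
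\[Q_d-dz+b\max_{0\le i<d}\ \sum_{j\le i}(y-x_j)=0.\]
Since $y<x_d$, the maximum equals $E$. Hence
\[Q_d=b(dy-E),\qquad f=b(y/2-E).\]
If the answer is yes, take the $k$ chosen items and $k$ plain ones. Then $Q_d=bd\theta$, so $T_i\le T_0=b\theta$ for all $i$. Thus $y=\theta$, $E=0$ and $f=b\theta/2$.

Conversely, let $f\ge b\theta/2$, so that $2E\le y-\theta$. As $E\ge y-x_1$, we get $0\le y-\theta\le2(x_1-\theta)$. Therefore
\begin{equation}\label{eq:two}
0\le Q_d-bd\theta\le6d(x_1-\theta).
\end{equation}
Suppose the base has $n_i\le k$ items from list $i$, and their list entries sum to $t'$. Then
\[Q_d-bd\theta=\sum_{i=1}^k(n_i-1)\Gamma^i+t'-t .\]
Let $i_0=0$ if the base has a plain item, and otherwise let $i_0$ be the first list used. Then $x_1-\theta\le2\Gamma^{i_0}$, so \eqref{eq:two} gives $|\sum_i(n_i-1)\Gamma^i|\le13dS\,\Gamma^{i_0}$. If the largest $i$ with $n_i\ne1$ exceeded $i_0$, this absolute value would be at least $(\Gamma-2k)\Gamma^{i-1}\ge14dS\,\Gamma^{i_0}$. So $n_i=1$ for all $i>i_0$.

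If $i_0>0$, the base has at most $2k-1<d$ items, which is impossible. Hence $i_0=0$, all $n_i$ equal $1$, and \eqref{eq:two} gives $t'=t$. This proves part (a).\hfill$\Box$

\subsection{Three Buyers}

As in~\cite{CDGZ}, the envy of a middle buyer caps the quality sold to the lowest one. There, a shortage of items keeps the middle buyer out, which forces $\Delta=\Omega(m)$. Here we make serving him unprofitable instead.

Let the numbers be $s_1,\dots,s_N\in[0,S]$ with $S\ge1$, and let the target be $t\in[0,kS]$. Put
\[d=k+1,\quad\theta=4S,\quad H=4d\theta,\quad B=H+k\theta+t,\quad\mu=\frac{H-B/d}{H+B}.\]
Then $(5d-1)\theta\le B\le6d\theta$ and $0<\mu<\frac12$. There are $d+1$ \emph{large} items of quality $H$, and $N$ \emph{small} items of qualities $\theta+s_i\le\frac54\theta$. The buyers are
\[(v_1,d_1)=(6,d),\qquad(v_2,d_2)=(5+\mu,\,d+1),\qquad(v_3,d_3)=(5,d).\]
We claim that $\OPT\ge6dH+4B$ if and only if $k$ of the numbers sum to $t$.

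Consider an envy-free solution that reaches this threshold. If buyers 2 and 3 hold no large item, the total valuation is at most $6dH+\frac{15}2(2d+1)\theta$, which is too small. So one of them holds a large item. By admissibility and (F2), buyer 1 wins and holds the other $d$ large items.

Suppose buyer 2 holds the remaining large item, at price $p$. There are two cases.
\begin{itemize}
\item If buyer 3 wins, one of his items gives him, and hence buyer 2, non-negative utility. By (F1), $p\le(5+\mu)H$.
\item If buyer 3 loses, the $d$ small items of buyer 2 cost at least $5$ times their total quality. So $p\le(5+\mu)H+\frac54\mu d\theta$.
\end{itemize}
In both cases $6H-p\ge d\theta$, so buyer 1 has utility at least $d^2\theta$ by (F1). The total valuation is at most $6dH+39d\theta$. The revenue is thus at most $6dH+(39d-d^2)\theta$, which is below the threshold because $d\ge21$.

Hence $W=\{1,3\}$, and the base consists of one large and $k$ small items. For every such base $Q_d\le6d\theta$, and all $b_i$ equal $6$. So $T_i\le T_0$ for all $i$, and $U=Q_d/d$. The revenue is $6dH+4Q_d$. The only constraint of \eqref{eq:prog} is
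\[5Q_d+6H-Q_d/d\ge(5+\mu)(Q_d+H),\]
which by the choice of $\mu$ says $Q_d\le B$. The threshold is therefore reached exactly when some such base has $Q_d=B$. This proves part (b).\hfill$\Box$

\section{Conclusions}

Envy-free pricing with sharp demands and valuations $v_iq_j$ is only weakly NP-hard, and it admits an approximation scheme once losers have a small tolerance. NP-hardness begins at two buyers, and W[1]-hardness in the maximum demand begins at three.

We have not tried to optimize the polynomial factors. Our reduction to $\Delta$-SUM loses a factor $\beta^{O(\Delta)}$ on $\beta$-bit numbers, and we leave open whether the two exponents also agree for numbers of polynomial length.

\appendix
\section{Hardness for Small Qualities}\label{app}

\begin{Thm}
Revenue maximizing envy-free pricing is NP-hard even if all qualities are integers bounded by a polynomial in $m$.
\end{Thm}

\begin{proof}
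We reduce from Subset Sum with rational numbers $\sigma_1,\dots,\sigma_r\in[1-2\eta,1-\eta]$, where $\eta=1/(100r)$, and a target $t\in(0,r]$. Any instance can be put in this form: double the count by appending zeros, add a large constant to every number, adjust the target, and rescale.

\emph{Buyers.} Let $a=\eta/(40r^2)$. Define
\[H_{3g+1}=1\quad(0\le g\le r),\qquad H_{3g-1}=H_{3g}=\sigma_g+2(3g-1)^2a\quad(1\le g\le r).\]
The latter numbers lie in $[1-2\eta,1-\eta/2]$. For $1\le i\le3r+1$ there is a unit-demand buyer of value
\[u_i=\frac{H_i+(i-1)a}{2i-1}.\]
These values exceed $a$. They decrease strictly, because $u_i\ge\frac{1-2\eta}{2i-1}>\frac{1+\eta}{2i+1}\ge u_{i+1}$ for $i\le3r$. There are $s=8/a$ further unit-demand buyers, with a value $v\in[a/2,a)$ fixed below. Put $L=3r+1+s$, and $u_i=v$ for $3r+1<i\le L$. One last buyer $\ell$ has value $a$ and demand $L-1$.

\emph{Items.} From the top down, there are a single item, gadgets $1,\dots,r$, and $s$ items of quality $Y$. Gadget $g$ has two items at each of two qualities, which differ by $\omega_g=4(3g-1)^2-1$. Let $\Omega=\sum_g\omega_g$. Consecutive groups are separated by \emph{corridors}, which are empty quality intervals of length $5\Omega$. The top quality is thus $Y+\Gamma$ with $\Gamma=(5r+6)\Omega$. We set $Y=8\Gamma/a$. All qualities are polynomially bounded integers.

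\emph{Revenue.} In an admissible set, no unit-demand buyer is skipped. So $\ell$ cannot win, as that would take $s+6r+1>m$ items. The winners are therefore the $L'$ highest unit-demand buyers, for some $L'\le L$. Their canonical prices satisfy $p_1=w_1x_1$ and $p_j-p_{j-1}=w_j(x_j-x_{j-1})$ for all $j>1$, since $z=x_d$ whenever $d<L'$.

Let $N(y)$ be the number of sold items of quality at least $y$. Put $R(i)=iu_i$ and $G(i)=(i-1)(u_i-a)$, with $R(0)=G(0)=0$. The revenue is $\int_0^\infty R(N(y))\,dy$. If $L'=L$, buyer $\ell$ is envy-free exactly when $\int_0^\infty G(N(y))\,dy\ge0$. For $1\le i\le3r+1$ we have $R(i)+G(i)=H_i$ and $G(i)\ge0$. For $3r+1<i\le4r+1$ we have $R(i)\le\frac12$ and $G(i)<0$. Note that $N(y)\le4r+1$ for $y>Y$.

Call the set of sold items \emph{aligned} if it omits exactly one item of each gadget and nothing else. Then $N$ takes the values $1,4,\dots,3r+1$ on the corridors. Inside gadget $g$ it equals $3g-1$ or $3g$, and these choices are independent. So $\int_Y^\infty(R+G)(N(y))\,dy$ has one value $H^*\ge\Gamma-2\eta\Omega$ for all aligned sets. For $i=3g-1$, direct calculation gives
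\[G(i+1)-G(i)=\frac{H_i-2i^2a}{4i^2-1}=\frac{\sigma_g}{\omega_g}.\]
Hence $\int_Y^\infty G(N(y))\,dy=G_0+\sum_{g\in J}\sigma_g$, where $J$ is the set of gadgets with $N=3g$. The constant $G_0\in[0,\Gamma]$ does not depend on $v$. Now fix
\[B=G_0+t\le2\Gamma,\qquad v=a-\frac{B}{Y(L-1)}\in[a/2,a).\]
For $L'=L$, the constraint of $\ell$ becomes $\int_Y^\infty G(N(y))\,dy\ge B$. We claim that $\OPT\ge YLv+H^*-B$ if and only if some $J$ has $\sum_{g\in J}\sigma_g=t$.

If $L'<L$, then $R(L')\le Lv-v$, because $Lv\ge4$. The revenue is then at most $YLv-Yv+\Gamma\le YLv-3\Gamma$, which is below the threshold. If $L'=L$, the revenue equals
\[YLv+\int_Y^\infty(R+G)(N(y))\,dy-\int_Y^\infty G(N(y))\,dy .\]
If $N\notin\{1,4,\dots,3r+1\}$ on some corridor, the first integral is at most $\Gamma-\frac52\eta\Omega<H^*$, and the threshold is missed. Otherwise $N=1$ on the top corridor, each gadget adds $0$ or $3$ to $N$, and $N\ge L-s=3r+1$ on the lowest corridor. So the set is aligned. An aligned set is feasible and reaches the threshold exactly when the second integral equals $B$, that is, when $\sum_{g\in J}\sigma_g=t$.
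\end{proof}

\end{document}
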